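\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\E{{\mathcal E}}
\def\Re{{\rm Re\,}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\title[]{Symmetrization of plurisubharmonic functions and Gram determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Berman-Berndtsson symmetrization inequality for the Monge-Amp\`ere energy of $S^1$-invariant plurisubharmonic functions in the ball. Geodesics and their regularity theory are replaced by an inequality for Gram determinants of homogeneous polynomials. For convex functions the same role is played by Urysohn's inequality.
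\end{abstract}

\maketitle

\section{Introduction.}

Let $\phi$ be a real valued function on the unit ball $B$. If each sublevel set of $\phi$ is replaced by the ball around the origin with the same volume, we get the sublevel sets of a radial function $\hat\phi$, the {\it Schwarz symmetrization} of $\phi$. Thus
$$
|\{\hat\phi\leq t\}|=|\{\phi\leq t\}|=:\sigma(t)
$$
for all $t$. For functions with zero boundary values, the P\'olya-Szeg\"o theorem says that this operation can only lower the Dirichlet integral, see \cite{Kesavan}.

For a plurisubharmonic function in the unit ball of $\C^n$ with zero boundary values, the counterpart of the Dirichlet integral is the {\it Monge-Amp\`ere energy}
$$
\E(\phi):=\frac{1}{n+1}\int_B(-\phi)(dd^c\phi)^n\in[0,\infty].
$$
The normalization of $d^c$ does not affect the results. We take $dd^c=(i/2\pi)\partial\bar\partial$, so that
$$
(dd^cu)^n=n!\,\pi^{-n}\det(u_{j\bar l})\,d\lambda
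$$
for smooth $u$, where $\lambda$ is Lebesgue measure. The main theorem of Berman and Berndtsson in \cite{BB} is that
\be\label{main}
\E(\hat\phi)\leq\E(\phi)
\ee
if $\phi$ is continuous on $\bar B$ and {\it $S^1$-invariant}, which means that $\phi(e^{i\theta}z)=\phi(z)$ for real $\theta$.

They prove this by joining $\phi$ to a radial function with a geodesic, that is, a solution of the homogeneous Monge-Amp\`ere equation in $n+1$ variables. They show that the symmetrized curve is a subgeodesic, use that the energy is affine along the first curve and concave along the second, and compare the derivatives at the radial end. To justify the differentiation they pass to $\mathbb P^n$, apply Chen's regularity theorem, \cite{Chen}, and introduce a second geodesic. Wu's extension to line bundles over Fano manifolds, \cite{Wu}, follows the same route, and we know of no other proof. (The Moser-Trudinger inequality that motivated \eqref{main} has recently been proved without symmetrization, and without $S^1$-invariance, in \cite{DWWZ}.)

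In section 2 we prove \eqref{main} without solving any Monge-Amp\`ere equation and without differentiating the energy. The idea is to estimate in two ways the Gram determinants of homogeneous polynomials for the weight $e^{-k\phi}$. Among sets of given volume the ball has the smallest Gram determinant, and this gives a lower bound in terms of $\hat\phi$. The submean value inequality gives an upper bound in terms of $\E(\phi)$. Letting $k$ tend to infinity we get \eqref{main}. In section 3, which is independent of section 2, we treat the real version of the inequality, also from \cite{BB}.

The proof of \eqref{main} quotes only two results, H\"ormander's $L^2$-estimate and the continuity of the Monge-Amp\`ere operator under uniform limits, but it borrows several ideas. Theorem \ref{logconc} is a case of Berndtsson's complex Pr\'ekopa theorem, \cite{Bern98}, \cite{Bern06}, and our proof of it is that of Cordero-Erausquin, \cite{CE}. As in \cite{BB}, it is needed already to see that $\hat\phi$ is plurisubharmonic. The formula \eqref{radial} for radial functions is also in \cite{BB}. That the energy governs the growth of Gram determinants is familiar from work of Donaldson, \cite{Donaldson}, and Berman and Boucksom, \cite{BeBo}. We need only the easy half of this, which comes from Berman's local holomorphic Morse inequality, \cite{Berman}. Finally, the step $V(1)\leq V(0)$ in the proof of Proposition \ref{gram} is the extremal property of anticanonically balanced metrics, cf.\ \cite[Section 7]{BBGZ}, in the case of $\mathbb P^{n-1}$. What seems to be new is to turn that step into a rearrangement inequality for determinants, and to derive \eqref{main} from it.

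\section{Symmetrization of plurisubharmonic functions}

We begin by stating the two results that we use without proof. The first is H\"ormander's estimate, \cite{Hormander}, in the form given in \cite{Demailly}. Let $U$ be a ball, let $\psi$ and $g$ be smooth near $\bar U$, and let $\psi$ be strictly plurisubharmonic there. If $g$ is orthogonal to the holomorphic functions in $L^2(U,e^{-\psi})$, then
\be\label{horm}
\int_U|g|^2e^{-\psi}d\lambda\leq\int_U|\bar\partial g|^2_\psi\, e^{-\psi}d\lambda,
\ee
where $|\cdot|_\psi$ is the norm given by the inverse of the matrix $(\psi_{j\bar l})$. The second, from \cite{BT}, is that $(dd^cu_j)^n$ tends weakly to $(dd^cu)^n$ when continuous plurisubharmonic functions $u_j$ tend to $u$ locally uniformly.

\begin{thm}[Berndtsson]\label{logconc}
Let $\Omega$ be $B$ or $\C^n$. Let $\Phi(t,z)$ be continuous on $\R\times\Omega$ and $S^1$-invariant in $z$, and suppose that $\Phi(\Re\tau,z)$ is plurisubharmonic in $(\tau,z)$. Then
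$$
V(t):=|\{z\in\Omega;\ \Phi(t,z)\leq0\}|,
$$
if finite for all $t$, is a log-concave function.
\end{thm}

\begin{proof}
Let $U\Subset\Omega$ be a ball around the origin. Consider first a function $\psi$ near $\R\times\bar U$ which has the same properties as $\Phi$, and is moreover smooth, and strictly plurisubharmonic in $z$. Put $I(t)=\int_Ue^{-\psi(t,\cdot)}d\lambda$ and $d\mu=e^{-\psi}d\lambda/I$. With dots for $t$-derivatives,
$$
(\log I)''=\int_U g^2d\mu-\int_U\ddot\psi\,d\mu,\qquad g:=\dot\psi-\int_U\dot\psi\,d\mu.
$$
Both $g$ and $\mu$ are $S^1$-invariant. If $h\in L^2(U)$ is holomorphic, averaging over circles therefore gives $\int gh\,d\mu=h(0)\int g\,d\mu=0$, so \eqref{horm} applies to $g$. Since the complex Hessian of $\psi(\tau+\bar\tau,z)$ is semipositive, $|\bar\partial g|^2_\psi=|\bar\partial\dot\psi|^2_\psi\leq\ddot\psi$. Hence $(\log I)''\leq0$.

For $m>0$ the function $m\max(\Phi,0)$ is a locally uniform limit of such functions $\psi$: convolve with a radial kernel and add $\delta|z|^2$. Thus $\int_Ue^{-m\max(\Phi,0)}d\lambda$ is log-concave in $t$. Now let $m\to\infty$, and then let $U$ increase to $\Omega$.
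\end{proof}

In the rest of this section $\phi$ is an $S^1$-invariant plurisubharmonic function in $B$, continuous on $\bar B$ and equal to zero on $\partial B$. By the maximum principle $\phi\leq0$. The definition of symmetrization says that
\be\label{deff}
\hat\phi(z)=f(\log|z|^2),\qquad f(x):=\min\{t;\ \sigma(t)\geq|B|e^{nx}\},\quad x\leq0.
\ee
The function $f$ is increasing and bounded from below by $\min\phi$. Since $\sigma(t)<|B|$ for $t<0$, it tends to $f(0)=0$ as $x\to0$. Its epigraph is the set where $nx\leq\log(\sigma(t)/|B|)$, and this set is convex by Theorem \ref{logconc} with $\Phi=\phi-t$. So $f$ is convex, and $\hat\phi$ is plurisubharmonic, continuous on $\bar B$ and zero on $\partial B$. In particular its energy is defined, and we can state the main result.

\begin{thm}[Berman-Berndtsson]\label{mainthm}
If $\phi\in C(\bar B)$ is plurisubharmonic in $B$, $S^1$-invariant and zero on $\partial B$, then
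$$
\E(\hat\phi)\leq\E(\phi).
$$
\end{thm}

We first express the left hand side in terms of the Legendre transform
$$
f^*(y):=\sup_{x\leq0}\,(xy-f(x)),\qquad y\geq0.
$$

\begin{lma}\label{legendre}
The function $f^*$ is continuous and nonnegative, and
$$
\E(\hat\phi)=\int_0^\infty f^*(y)\,ny^{n-1}dy.
$$
\end{lma}

\begin{proof}
If $f$ is smooth, and constant near $-\infty$, then $\det(\hat\phi_{j\bar l})=|z|^{-2n}(f')^{n-1}f''$. In polar coordinates we see that the ball $\{\log|z|^2<x\}$ then has Monge-Amp\`ere mass $f'(x)^n$. By uniform approximation the same holds for general $f$, for all but countably many $x<0$. Since $-\hat\phi(z)$ is the integral of $f'$ from $\log|z|^2$ to $0$, Fubini's theorem gives
\be\label{radial}
\E(\hat\phi)=\frac1{n+1}\int_{-\infty}^0f'(x)^{n+1}dx.
\ee
On the other hand $f'$ is increasing, so
$$
f^*(y)=\sup_{x\leq0}\int_x^0(f'(s)-y)\,ds=\int_{-\infty}^0(f'(s)-y)_+\,ds.
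$$
This is nonnegative, and it is continuous in $y$ since $f'$ is integrable. Integrating it against $ny^{n-1}dy$ we get the right hand side of \eqref{radial}.
\end{proof}

Let $H_d$ be the space of homogeneous holomorphic polynomials of degree $d$. Its dimension is
$$
N_d=\binom{d+n-1}{n-1}\geq\frac{d^{n-1}}{(n-1)!}.
$$
For a bounded measurable weight $w\geq0$ on $B$ we define the {\it Gram determinant}
$$
D_d(w):=\det\Big(\int_Bp_j\bar p_l\,w\,d\lambda\Big),
$$
where $(p_j)$ is any basis of $H_d$ which is orthonormal in $L^2(B)$. The determinant does not depend on the choice of this basis, it increases with $w$, and $D_d(cw)=c^{N_d}D_d(w)$ for constants $c>0$. For the characteristic function of the ball $B_r=\{|z|<r\}$ it equals $r^{2(d+n)N_d}$, by scaling. The next proposition is the key step.

\begin{prop}\label{gram}
If $A\subset B$ is measurable and $|A|\geq|B_r|>0$, then
$$
D_d(1_A)\geq r^{2(d+n)N_d}.
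$$
\end{prop}

\begin{proof}
For $d=0$ this is the hypothesis, so let $d\geq1$. Choose the basis $(p_j)$ to be orthogonal also in $L^2(A)$, and write
$$
\int_A|p_j|^2d\lambda=\gamma e^{-a_j},\qquad\text{where}\quad\sum a_j=0.
$$
Then $D_d(1_A)=\gamma^{N_d}$. Put
$$
Q_t:=\sum e^{ta_j}|p_j|^2.
$$
This function is positive outside the origin and homogeneous of degree $2d$, so
$$
V(t):=|\{z\in\C^n;\ Q_t(z)\leq1\}|=\frac1{2n}\int_{\partial B}Q_t^{-n/d}dS.
$$
The function $Q_0$ is the same for all orthonormal bases. It is therefore unitarily invariant, and so constant on $\partial B$. Moreover $\int_{\partial B}|p_j|^2dS=2(d+n)$ for every $j$. Hence $V'(0)$ is a multiple of $\sum a_j$, which is zero. As $Q_{\Re\tau}=\sum|e^{\tau a_j/2}p_j|^2$ is plurisubharmonic in $(\tau,z)$, Theorem \ref{logconc} with $\Phi=Q_t-1$ shows that $V$ is log-concave. Thus $V(1)\leq V(0)$.

By homogeneity, $|\{Q_1\leq s\}|\leq|\{Q_0\leq s\}|$ for all $s>0$. The set $\{Q_0\leq s\}$ is a ball around the origin, so
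$$
|A\cap\{Q_1>s\}|\geq\big(|B_r|-|\{Q_0\leq s\}|\big)_+=|B_r\cap\{Q_0>s\}|.
$$
Integrating over $s>0$ we find that
$$
N_d\,\gamma=\int_AQ_1\,d\lambda\geq\int_{B_r}Q_0\,d\lambda=N_d\,r^{2(d+n)},
$$
which proves the proposition.
\end{proof}

Next we bound the determinants from above.

\begin{prop}\label{upper}
For every positive integer $L$,
$$
\limsup_{k\to\infty}\frac{n!}{k^{n+1}}\sum_{d=0}^{Lk}\log D_d(e^{-k\phi})\leq\E(\phi).
$$
\end{prop}

\begin{proof}
We may assume that $\E(\phi)$ is finite. Fix $\epsilon>0$ and let $K:=\{\phi\leq-\epsilon\}$, a compact subset of $B$. Let $\chi_\delta$ be a radial mollifier supported in $B_\delta$, and put
$$
u(z):=(\phi*\chi_\delta)((1-2\delta)z)+\delta(|z|^2-1).
$$
Then $u$ is smooth, $S^1$-invariant and strictly plurisubharmonic near $\bar B$. On $\bar B$ it is nonpositive and tends uniformly to $\phi$ as $\delta\to0$. Hence the positive measures $(-u)(dd^cu)^n$ tend weakly to $(-\phi)(dd^c\phi)^n$, and we can fix $\delta$ so small that $|u-\phi|\leq\epsilon$ and
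\be\label{approx}
\int_K(-u)(dd^cu)^n<(n+1)(\E(\phi)+\epsilon).
\ee

For a given $k$ put
$$
F(s):=\sum_{d=0}^{Lk}\log D_d(e^{-su}),\qquad M:=\sum_{d=0}^{Lk}N_d=\binom{Lk+n}{n}.
$$
Take a basis of each $H_d$, $d\leq Lk$, which is orthonormal in $L^2(B,e^{-su})$, and let $h_1,\dots,h_M$ be the union of these bases. We have $F(0)=0$, and the rule $(\log\det G)'={\rm tr}\,(G^{-1}G')$ gives
\be\label{deriv}
F'(s)=\int_B(-u)\,b_s\,d\lambda,\qquad\text{where}\quad b_s:=\sum|h_j|^2e^{-su},\quad\int_Bb_s\,d\lambda=M.
\ee
Since $u$ is $S^1$-invariant, the spaces $H_d$ are mutually orthogonal, so $(h_j)$ is an orthonormal system. For each $z$ we therefore have $b_s(z)=|h(z)|^2e^{-su(z)}$ for some polynomial $h$ of norm one in $L^2(B,e^{-su})$, namely a multiple of $\sum\overline{h_j(z)}h_j$.

By Taylor's formula, uniformly for $z$ in $K$,
$$
u(z+\zeta)=u(z)+2\Re q_z(\zeta)+\Lambda_z(\zeta)+O(|\zeta|^3),
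$$
where $q_z$ is a holomorphic polynomial with $q_z(0)=0$ and $\Lambda_z(\zeta)=\sum u_{j\bar l}(z)\zeta_j\bar\zeta_l$. Let $s$ be so large that $s^{-2/5}<{\rm dist}(K,\partial B)$. Apply the submean value inequality to $|h(z+\zeta)e^{-sq_z(\zeta)}|^2$ on the circles $\{e^{i\theta}\zeta\}$, on each of which $\Lambda_z$ is constant. This gives
$$
b_s(z)\int_{|\zeta|<s^{-2/5}}e^{-s\Lambda_z}d\lambda\leq e^{Cs^{-1/5}}\int_B|h|^2e^{-su}d\lambda=e^{Cs^{-1/5}},
$$
with $C$ depending only on $u$. The integral on the left equals
$$
s^{-n}\int_{|\zeta|<s^{1/10}}e^{-\Lambda_z}d\lambda=\frac{(1+o(1))\,\pi^n}{s^n\det(u_{j\bar l}(z))}
$$
as $s\to\infty$, uniformly on $K$. Thus
\be\label{morse}
b_s\,d\lambda\leq(1+o(1))\frac{s^n}{n!}(dd^cu)^n\qquad\text{on }K,
\ee
where $o(1)$ depends neither on $z$ nor on $k$.

Outside $K$ we have $-u\leq2\epsilon$. By \eqref{approx}, \eqref{deriv} and \eqref{morse} there is then an $s_0$, independent of $k$, such that
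$$
F'(s)\leq(n+1)(\E(\phi)+\epsilon)\frac{s^n}{n!}+2\epsilon M\qquad\text{for }s\geq s_0.
$$
Also $F(s_0)\leq s_0M\max_{\bar B}|u|$ by \eqref{deriv}. Integrating from $s_0$ to $k$, and using $e^{-k\phi}\leq e^{k\epsilon}e^{-ku}$, we get
$$
\sum_{d=0}^{Lk}\log D_d(e^{-k\phi})\leq F(k)+\epsilon kM\leq(\E(\phi)+\epsilon)\frac{k^{n+1}}{n!}+3\epsilon kM+O(M).
$$
Since $M\sim(Lk)^n/n!$, the upper limit in the proposition is at most $\E(\phi)+\epsilon+3\epsilon L^n$, and $\epsilon$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $x\leq0$ and $A:=\{z\in B;\ \phi(z)\leq f(x)\}$. By \eqref{deff}, $|A|\geq|B_r|$ for $r^2=e^x$. Since $e^{-k\phi}\geq e^{-kf(x)}1_A$, Proposition \ref{gram} gives
$$
\log D_d(e^{-k\phi})\geq N_d\big((d+n)x-kf(x)\big).
$$
The supremum over $x$ of the right hand side is $kN_df^*((d+n)/k)$. Hence
$$
\frac{n!}{k^{n+1}}\sum_{d=0}^{Lk}\log D_d(e^{-k\phi})\geq\frac1k\sum_{d=0}^{Lk}f^*\Big(\frac{d+n}k\Big)\,n\Big(\frac dk\Big)^{n-1}.
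$$
Let $k\to\infty$. By Proposition \ref{upper} and the continuity of $f^*$,
$$
\E(\phi)\geq\int_0^Lf^*(y)\,ny^{n-1}dy.
$$
By Lemma \ref{legendre} the last integral tends to $\E(\hat\phi)$ as $L\to\infty$.
\end{proof}

\section{Symmetrization of convex functions}

Now let $B$ be the unit ball in $\R^n$. For convex $\phi$ we put $\E(\phi):=\int_B(-\phi)MA(\phi)$, where the measure $MA(\phi)$ assigns to a Borel set the volume of its image under the subdifferential of $\phi$. Here the Legendre transform
$$
\phi^*(y):=\sup_{x\in\bar B}\,(x\cdot y-\phi(x))
$$
can be used directly, in place of the determinants. Proposition \ref{gram} is replaced by {\it Urysohn's inequality}, see \cite{Schneider}: if a nonempty compact convex set $K$ has the volume of a ball of radius $r$, then the mean of its support function $h_K$ over the unit sphere is at least $r$. The link between the energy and the mean width of sublevel sets goes back at least to Tso, \cite{Tso}. Formulas for the energy in terms of $\phi^*$ are also known, see for instance \cite[Section 2]{Zhou}.

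\begin{thm}[Berman-Berndtsson]
If $\phi\in C(\bar B)$ is convex and zero on $\partial B$, then so is $\hat\phi$, and $\E(\hat\phi)\leq\E(\phi)$.
\end{thm}

\begin{proof}
For $t\geq\min\phi$ let $K_t:=\{x\in\bar B;\ \phi(x)\leq t\}$, and let $r(t)$ be the radius of a ball of the same volume. By the Brunn-Minkowski theorem $r$ is concave, so the epigraph $\{|x|\leq r(t)\}$ of $\hat\phi$ is convex. Since $r(0)=1$ and $r(t)<1$ for $t<0$, the function $\hat\phi$ tends to zero at $\partial B$.

Put $v(y):=\phi^*(y)-|y|$. For almost every $y$ the supremum defining $\phi^*(y)$ is attained only at $x=\nabla\phi^*(y)$, and then $-\phi(x)=v(y)-y\cdot\nabla v(y)$. Inside $B$ the measure $MA(\phi)$ is the image of Lebesgue measure under $\nabla\phi^*$, and on $\partial B$ we have $\phi=0$. Hence
$$
\E(\phi)=\int_{\R^n}(v-y\cdot\nabla v)\,dy.
$$
For a unit vector $\theta$, the Lipschitz function $v(\rho\theta)=\sup_x(\rho(x\cdot\theta-1)-\phi(x))$ decreases to $-\phi(\theta)=0$ as $\rho\to\infty$. By Fubini's theorem, $\int_0^\infty(-\partial_\rho v)\rho^nd\rho=n\int_0^\infty v\rho^{n-1}d\rho$ on each ray. Therefore
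\be\label{dual}
\E(\phi)=(n+1)\int_{\R^n}(\phi^*(y)-|y|)\,dy,
\ee
with a nonnegative integrand, and the same formula holds for $\hat\phi$. Finally
$$
\phi^*(y)=\sup_t\,(h_{K_t}(y)-t),\qquad(\hat\phi)^*(y)=\sup_t\,(r(t)|y|-t).
$$
By Urysohn's inequality the mean of $\phi^*$ over any sphere around the origin is at least the value of $(\hat\phi)^*$ on that sphere. The theorem now follows from \eqref{dual}.
\end{proof}

\def\listing#1#2#3{{\sc #1}:\ {\it #2},\ #3.}

\end{document}
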